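# The Complexity of Strategy Dependences: A Complete Classification for Boolean Goals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of model checking Strategy Logic for every Boolean combination of goals, under each of the classical, behavioral and timeline semantics. The classical and behavioral semantics obey the same dichotomy. A single goal, or a conjunction or disjunction of two goals, is 2EXPTIME-complete, and every other non-constant combination is TOWER-complete. This refutes the published 2EXPTIME bounds for the conjunctive-, disjunctive- and alternating-goal fragments. Under the timeline semantics, the whole Boolean-goal fragment is 2EXPTIME-complete, and so is the larger nested-goal fragment. Gardy, Bouyer and Markey had left even decidability open.

## 1. Introduction

Strategy Logic [CHP10, MMPV14] quantifies over strategies in multi-agent games. Its Boolean-goal fragment SL[BG] consists of the sentences

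$$\varphi=\mathsf Q_1x_1\cdots \mathsf Q_kx_k.\;F(\beta_1\psi_1,\dots,\beta_n\psi_n).\tag{1}$$

Here $F$ is a Boolean function. The *goal* $\beta_j\psi_j$ assigns strategy variables to the agents and requires the resulting play to satisfy the LTL formula $\psi_j$. Three semantics have been studied, which differ in what an existentially quantified strategy may depend on. The central question has been which combinations of goals, and which dependences, allow model checking in elementary time.

### Previous results

* Under the **classical** semantics, model checking is in TOWER for the full logic and is 2EXPTIME-complete for one goal [MMPV14]. It is TOWER-hard for SL[BG] with unrestricted $F$ [BGM15].
* The **behavioral** semantics, also called the elementary semantics, was proposed in [MMPV14] as the explanation for the low complexity of one goal. Mogavero, Murano and Sauro claimed that it agrees with the classical semantics, and that model checking is in 2EXPTIME, for conjunctions of goals (SL[CG]), disjunctions (SL[DG]) and a common extension SL[AG] [MMS13, MMS14]. Gardy, Bouyer and Markey [GBM18] disproved the agreement, but not the complexity bounds. The bound for conjunctions has continued to be quoted, for example in [EG20].
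* The **timeline** semantics was introduced in [GBM18], with a 2EXPTIME algorithm for the fragment SL[EG], in which $F$ is "semi-stable". That paper asks whether SL[EG] is maximal for this bound, and whether SL[BG] is decidable at all.

Related bounds are known for logics that quantify over sequences rather than strategies [DP21, BBMP24].

### New results

Let MC($F$) be the model-checking problem for the sentences (1) with a fixed function $F$. The game, including its agents, is part of the input. Call $F$ *simple* if it is equivalent to a literal, a conjunction of two literals, or a disjunction of two literals.

**Theorem 1.** *Let $F$ be non-constant. Under the classical semantics, and also under the behavioral semantics, MC($F$) is 2EXPTIME-complete if $F$ is simple and TOWER-complete otherwise. TOWER-hardness holds already when each $\psi_j$ is a reachability or safety objective.*

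**Theorem 2.** *Under the timeline semantics, model checking is 2EXPTIME-complete for SL[BG], with $F$ given as a formula in the input, and for the nested-goal fragment SL[NG]. For a fixed sentence it takes polynomial time. A finite-memory witness can be computed whenever a witness exists.*

| Combination of goals | Classical | Behavioral | Timeline |
|---|---|---|---|
| $g_1$ | 2EXPTIME | 2EXPTIME | 2EXPTIME |
| $g_1\wedge g_2$, $\;g_1\vee g_2$ | **2EXPTIME** | **2EXPTIME** | 2EXPTIME |
| $g_1\wedge g_2\wedge g_3$, $\;g_1\vee g_2\vee g_3$; SL[CG], SL[DG], SL[AG], SL[EG] | **TOWER** | **TOWER** | 2EXPTIME |
| $g_1\oplus g_2$ | **TOWER** | **TOWER** | **2EXPTIME** |
| SL[BG], SL[NG] | TOWER | **TOWER** | **2EXPTIME** |

All entries are completeness results, and the bold ones are new.

By the time hierarchy theorem, the bounds claimed in [MMS13, MMS14] are false. Moreover, forbidding dependence on future and counterfactual moves does not make any hard $F$ elementary. Additionally letting strategies see all past moves makes every $F$ elementary.

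## 2. Definitions and standard tools

A *game* has finite sets of agents, actions $A$ and states $S$, an initial state $q_0$, a labelling of states by propositions, and a transition table. A *history* is a word in $q_0S^*$. It records states but not actions. A *strategy* maps histories to actions; its values at infeasible histories are never used.

A *valuation* $\chi$ gives a strategy to each of $x_1,\dots,x_k$, and hence a tuple $\chi(\rho)\in A^k$ to each history $\rho$. An *assignment* $\beta$ maps agents to variables. For $a\in A^k$, let $\delta_\beta(q,a)$ be the successor of $q$ when every agent plays its variable's entry of $a$. The goal $\beta\psi$ holds under $\chi$ if the play generated by $\chi$ and $\delta_\beta$ satisfies $\psi$. The negation of a goal is again a goal. As in [GBM18], sentences contain no nested quantifier prefixes.

A *map* $\theta$ extends every valuation $w$ of the universal variables to a full valuation. It is a *witness* if the quantifier-free part of the sentence holds under $\theta(w)$ for all $w$. A sentence holds in a given semantics if it has a witness in which each existential $x_l$ obeys the corresponding restriction.

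* **Classical:** the strategy $x_l$ depends only on the universal strategies quantified before it. This is the usual Tarskian semantics.
* **Behavioral:** the action $x_l(\rho)$ depends only on the actions, at $\rho$ and its prefixes, of the universal variables quantified before $x_l$.
* **Timeline:** the action $x_l(\rho)$ may in addition depend on the actions of all universal variables at strict prefixes of $\rho$.

Every behavioral map is both a classical map and a timeline map.

TOWER is the class of problems solvable in time bounded by a tower of twos of elementary height. Hardness for it is under elementary-time reductions [Sch16]. We use the following facts.

**(S1)** A Büchi word automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [Pit07]. An LTL formula $\psi$ has a Büchi automaton with $2^{O(|\psi|)}$ states [VW94].

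**(S2)** Rabin games on countable, finitely branching graphs are determined, and the Rabin player wins positionally wherever she wins. In parity games both players do. A parity game with $N$ vertices and $p$ priorities can be solved in time $N^{O(p)}$ [Zie98].

**(S3)** Alternating parity tree automata are effectively closed, at elementary cost, under complementation, projection of labels [MS95], and *narrowing* [KV01]. Narrowing turns an automaton on labellings of $(X\times Y)^*$ into one that accepts a labelling of $X^*$ exactly when the original accepts its pullback.

**(S4)** For one goal the three semantics agree, and model checking is 2EXPTIME-hard [MMPV14, GBM18].

If $F$ is non-constant, we can fix all but one of its arguments, using trivially true or false goals, so that a literal remains. Thus (S4) gives all the 2EXPTIME lower bounds. Section 3 proves TOWER-hardness. Section 4 proves Theorem 2 and the behavioral TOWER upper bound; the classical one is in [MMPV14]. Sections 5 and 6 give the upper bounds for simple $F$.

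## 3. The lower bound

One reduction serves both semantics. It sends positive instances to sentences with a behavioral witness, and negative instances to sentences with no classical witness.

Let $D_0=\{*\}$ and $D_{j+1}=\{0,1\}^{D_j}$. A variable of *type* $j$ ranges over $D_j$. Formulas of the theory $\Omega$ are built with $\wedge,\vee,\exists,\forall$ from atoms $y(x)=c$. Here $c$ is a bit, the *argument* $x$ has some type $j$, and $y$ has type $j+1$. Types are written in unary.

Deciding the truth of $\Omega$-sentences is TOWER-hard [Sta79, Mai92]; see also [Sch16, CHHM22]. The usual presentation starts from a two-element base type. That type is our $D_1$, whose two elements are definable.

### 3.1 Collision games

A *collision game* has a quantifier prefix, a single transition function $S\times A^k\to S$, and finitely many *registers*. Some transitions *write* a bit to a register. A valuation determines one play, which is winning if some register receives both bits. Histories still consist of states only, so strategies do not see the writes. Witnesses are defined as before.

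**Proposition 3.** *From an $\Omega$-sentence $\Phi$ one can compute in elementary time a collision game that has a behavioral witness if $\Phi$ is true, and has no classical witness if $\Phi$ is false.*

A value $y\in D_{j+1}$ is too large to store. The game stores only the bit $y(z_j)$, where $z_j\in D_j$ is a hidden *probe*. The outermost player does not know the probes, so she must be right for all of them. The use of a chain of increasingly informed players goes back to Peterson and Reif [PR79].

#### Construction

Let $h\ge1$ be the largest type in $\Phi$. The prefix is

$$\exists O\;\forall U_h\,\exists P_h\cdots\forall U_1\,\exists P_1\;\exists P_0\;\forall C.$$

We speak of these strategy variables as players. Introduce $\Omega$-variables $z_1,\dots,z_h$, the probes, with $z_j$ of type $j$, and put $z_0=*$. Every $\Omega$-variable of positive type has its own register, which bears the same name. Define

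$$\mathrm{Def}(y):=\forall x\,\big(y(x)=0\vee y(x)=1\big),$$

$$\mathrm{Neq}(y,y'):=\exists x\,\big((y(x)=0\wedge y'(x)=1)\vee(y(x)=1\wedge y'(x)=0)\big).$$

We define loops and games $\mathcal G(\phi)$ by mutual recursion. Every call uses fresh states and fresh bound variables.

A **level-$j$ loop** has a register $y$ of type $j+1$ and a *dealer*, who is either $C$ or $U_{j+1}$. At each step, $O$ either leaves the loop or stays. If she stays, the following choices are made in the same step:

* $P_j$ chooses whether to raise a flag;
* the dealer chooses a bit $b$;
* if $j\ge1$, player $C$ chooses whether to audit.

If the flag is raised and $C$ audits, the play moves to $\mathcal G(\mathrm{Def}(z_j))$ and never returns. Otherwise the loop continues, and $b$ is written to $y$ if the flag is raised. The next state records $b$ when the dealer is $C$, and records nothing else about these choices.

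The game $\mathcal G(\phi)$ is defined by cases. Quantifiers of type $0$ are skipped.

1. **Conjunction and disjunction.** Player $C$ chooses a conjunct, and player $O$ chooses a disjunct.
2. **$\forall y\,\phi'$, with $y$ of type $j+1$.** Run a level-$j$ loop for $y$ with dealer $C$. Then play $\mathcal G(\phi')$.
3. **$\exists y\,\phi'$, with $y$ of type $j+1$.** Player $P_j$ chooses a bit, which is written to $y$ and is not recorded in the state. Then $C$ chooses between $\mathcal G(\mathrm{Def}(y))$ and $\mathcal G(\phi')$.
4. **$y(x)=c$, with $x$ of type $j$.** Player $P_j$ either *tests* or, if $j\geq1$, *objects*. A test writes $1-c$ to $y$ and moves to a sink. After an objection, $P_j$ spells a binary word, one letter per step, and the states record the letters. When she ends the word, the play moves to $\mathcal G(\mathrm{Neq}(z_j,x))$.

The whole game first runs, for $j=0,\dots,h-1$ in turn, a level-$j$ loop for $z_{j+1}$ with dealer $U_{j+1}$. We call these the *initial loops*. It then plays $\mathcal G(\Phi)$.

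The *rank* of a formula is the largest type of a quantified variable or an argument in it. Each case calls at most one auxiliary formula, of constant size and smaller rank. Hence the recursion terminates, with $|\Phi|\,2^{O(h)}$ states and registers. Four actions suffice.

#### If $\Phi$ is true, there is a behavioral witness

Fix an enumeration of each $D_j$. In every level-$j$ loop, $O$ stays for exactly $|D_j|$ steps, so the dealt bits form the table of an element of $D_{j+1}$. We take this element as the value of the loop's variable. In particular, $P_j$ learns $z_j$ from the past actions of $U_j$, as the behavioral semantics permits.

In every level-$j$ loop, $P_j$ raises the flag only at the step corresponding to $z_j$. So a completed loop for $y$ writes $y(z_j)$ to $y$.

The existential players maintain the following invariant on entering $\mathcal G(\phi)$:

* the values of the free variables of $\phi$ are determined by the history;
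* these values satisfy $\phi$;
* each free variable $y$ of type $j+1$ has received the bit $y(z_j)$.

Player $O$ chooses true disjuncts. At $\exists y\,\phi'$, player $P_j$ takes the first value of $y$ that satisfies $\phi'$ and writes $y(z_j)$. An audit preserves the invariant, since the step at which it occurs reveals $z_j$, and $\mathrm{Def}$ is always true.

At an atom $y(x)=c$, player $P_j$ tests if $z_j=x$. The register has already received $c$, so there is a collision. Otherwise she objects and spells the table of $z_j$, which preserves the invariant.

All loops and spelled words are finite. So every play reaches a test and has a collision.

#### If there is a classical witness, then $\Phi$ is true

Fix a classical witness. This fixes the strategy of $O$. A *round* is a history inside a loop at which $O$ stays.

**Decoding the strategy of $O$.** By induction on $j$, we define from this strategy alone:

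* an *address* $\mathrm{adr}(\rho)\in D_j$ for each round $\rho$ of a level-$j$ loop;
* a value $\mathrm{dec}(\rho)\in D_{j+1}$ for each history $\rho$ that enters a game $\mathcal G(\mathrm{Def}(y))$ with $y$ of type $j+1$.

If $j=0$, let $\mathrm{adr}(\rho)=*$. Otherwise let $\mathrm{adr}(\rho)=\mathrm{dec}(\rho')$, where $\rho'$ extends $\rho$ by the move into $\mathcal G(\mathrm{Def}(z_j))$. To *deal* $g\in D_{j+1}$ in a level-$j$ loop means to choose the bit $g(\mathrm{adr}(\rho))$ at every round $\rho$.

To define $\mathrm{dec}(\rho)(e)$ for $e\in D_j$, let $C$ deal $e$, without auditing, in the loop for the bound variable $x$ of $\mathrm{Def}(y)$. This loop has level $j-1$, and it is absent if $j=0$. The resulting sequence of states depends only on $\rho$, $e$ and the strategy of $O$. If $O$ leaves the loop and chooses the disjunct $y(x)=c$, put $\mathrm{dec}(\rho)(e)=c$. If she never leaves, put $\mathrm{dec}(\rho)(e)=0$.

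**Worlds.** A *world* is a tuple of values $(z_1,\dots,z_h)$ for the probes. In this world, each $U_j$ deals $z_j$ in its initial loop and plays a fixed action elsewhere. The witness then supplies strategies for the $P_j$, and **the strategy of $P_j$ depends only on $z_j,\dots,z_h$**. Since $C$ is quantified last, every play that $C$ can produce in a world has a collision.

A *$j$-cell* is the set of all worlds with given $z_{j+1},\dots,z_h$. Let $\alpha$ assign values to some $\Omega$-variables. A world is *$\alpha$-clean at $\rho$* if $C$ can steer the play to $\rho$ in that world, and along the way:

* no collision occurs;
* each probe register $z_{i+1}$ receives no bit other than $z_{i+1}(z_i)$;
* each $y\in\operatorname{dom}\alpha$ of type $i+1$ receives no bit other than $\alpha(y)(z_i)$.

The writes are determined by the world and $\rho$, so this is well defined. A set of worlds is $\alpha$-clean at $\rho$ if all its members are. We omit $\alpha$ when it is empty.

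We prove four statements by induction on $j$.

**(a$_j$)** *If a $j$-cell is clean at a round $\rho$ of a level-$j$ loop, then each of its worlds that raises the flag at $\rho$ has $z_j=\mathrm{adr}(\rho)$.*

**(b$_j$)** *Suppose a $j$-cell is $\alpha$-clean on entering a level-$j$ loop for $y$, the value $g$ is dealt, and $C$ never audits. (In an initial loop, $g$ is the cell's value of $z_{j+1}$.) Then the loop ends, and the cell is $\alpha[y\mapsto g]$-clean on leaving it.*

**(c$_j$)** *Suppose $\phi$ has rank at most $j$ and $\alpha$ is defined on its free variables. If a $j$-cell is $\alpha$-clean on entering $\mathcal G(\phi)$, then $\alpha\models\phi$.*

**(d$_j$)** *If $y$ has type $j+1$ and a $j$-cell is $[y\mapsto g]$-clean at a history $\rho$ entering $\mathcal G(\mathrm{Def}(y))$, then $g=\mathrm{dec}(\rho)$.*

*Proof of (a$_j$).* This is trivial for $j=0$. Otherwise, if a world raises the flag, then so does its whole $(j-1)$-cell. Let $C$ audit. Statement (d$_{j-1}$), applied to this cell and the register $z_j$, gives $z_j=\mathrm{adr}(\rho)$.

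*Proof of (b$_j$).* By (a$_j$) and induction on the rounds, every bit written is $g(\mathrm{adr}(\rho))=g(z_j)$. So cleanness is preserved. An endless loop would be a play without a collision, which is impossible.

*Proof of (c$_j$).* Let $Z$ be the cell, and use induction on $\phi$. Player $C$ can choose either conjunct, and $O$ chooses the same disjunct in all worlds. This handles the connectives.

For $\forall y\,\phi'$ with $y$ of type $i+1\le j$, let $C$ deal an arbitrary $g$. Apply (b$_i$) to each $i$-cell in $Z$. They all leave the loop at the same history, so $\alpha[y\mapsto g]\models\phi'$.

Consider $\exists y\,\phi'$ with $y$ of type $i+1\le j$. On an $i$-cell $Z'\subseteq Z$, the bit written by $P_i$ depends only on $z_i$. It therefore equals $g_{Z'}(z_i)$ for some $g_{Z'}\in D_{i+1}$. If $C$ now chooses $\mathrm{Def}(y)$, all these cells enter that game at the same history $\rho$. By (d$_i$), every $g_{Z'}$ equals $g:=\mathrm{dec}(\rho)$. So if $C$ chooses $\phi'$ instead, $Z$ is $\alpha[y\mapsto g]$-clean there, and $\alpha[y\mapsto g]\models\phi'$.

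Finally consider $y(x)=c$ with $x$ of type $i\le j$. Choose a world of $Z$ with $z_i=\alpha(x)$. Suppose $P_i$ objects in this world. Then she objects throughout its $(i-1)$-cell and spells the same word. The word is finite, since otherwise there is no collision. That cell enters $\mathcal G(\mathrm{Neq}(z_i,x))$ clean for the assignment giving both variables the value $\alpha(x)$. This contradicts (c$_{i-1}$). So $P_i$ tests. The test must cause a collision, so $y$ has already received $c$. By cleanness, $\alpha(y)(\alpha(x))=c$.

*Proof of (d$_j$).* Fix $e\in D_j$ and let $C$ deal $e$. By (b$_{j-1}$), or trivially if $j=0$, the cell is $[y\mapsto g,x\mapsto e]$-clean when $O$ chooses the atom $y(x)=\mathrm{dec}(\rho)(e)$. By (c$_j$), we get $g(e)=\mathrm{dec}(\rho)(e)$.

This completes the induction. Without audits, all worlds follow the same history through the initial loops. By (b$_0$), …, (b$_{h-1}$), they are all clean on entering $\mathcal G(\Phi)$. By (c$_h$), $\Phi$ is true. This proves Proposition 3. ∎

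### 3.2 From collisions to goals

We now express the collision condition using any non-simple $F$. The first lemma extracts from $F$ an equality test on three values. The second amplifies it to any number of values.

A *mask* is a vector $\mu\in\{0,1,\star\}^n$. For $v\in\{0,1\}^n$, let $\mu[v]$ be the result of filling the stars of $\mu$ with the corresponding entries of $v$. Write $[m]=\{1,\dots,m\}$.

**Lemma 4.** *If $F$ is neither constant nor simple, there are masks $\mu_1,\mu_2,\mu_3$ and vectors $v^1,v^2,v^3$ such that $F(\mu_i[v^{i'}])=1$ exactly when $i=i'$.*

*Proof.* Suppose $F$ depends on at least three arguments, say the first three. For $i\le3$, choose $\mu_i$ with a single star, at position $i$, so that $F(\mu_i[v])$ is a literal in $v_i$. Choose $v^i$ to satisfy exactly the $i$th of these literals.

Otherwise, up to renaming, $F(v)=v_1\oplus v_2\oplus c$ for a bit $c$. Masks realize the three functions $v_1$, $\;v_2\oplus c\oplus1$ and $F(v)$. The first two take arbitrary values independently, and the three sum to $1$ modulo $2$. Hence the patterns $100$, $010$ and $001$ all occur. ∎

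**Lemma 5.** *For $m\ge3$ and $r=2(m-3)$, one can compute in elementary time a function $f:[m]\times[m]^r\to[3]$ such that, whenever $s\ne s'$,*

$$\exists y_1\forall y_1'\cdots\exists y_r\forall y_r'.\quad f(s,y)\ne f(s',y').$$

*Proof.* For $m=3$ take the identity. For the step from $m$ to $m+1$, choose $e:[m+1]\times[m]^2\to[m]$ so that the range $R(s,y_1)$ of $e(s,y_1,\cdot)$ is $[m]\setminus\{s\}$ for $s\le m$, and is $\{y_1\}$ for $s=m+1$.

If $s\ne s'$, some $y_1$ satisfies $R(s,y_1)\not\subseteq R(s',y_1')$ for all $y'_1$. For $s=m+1$, take $y_1=s'$. For $s\le m$, the set $[m]\setminus\{s\}$ lies neither in a singleton nor in another set of the same size.

Given $y'_1$, choose $y_2$ with $e(s,y_1,y_2)\notin R(s',y'_1)$. Then $e(s,y_1,y_2)\ne e(s',y'_1,y'_2)$ for every $y'_2$. Now compose $e$ with the function for $m$, and read the auxiliary variables through a surjection $[m+1]\to[m]$. ∎

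Lemma 5 expresses the growth of antichains in the iterated powersets of a three-element set. The special role of three elements is familiar from better-quasi-order theory [Fre23].

**Proposition 6.** *If $F$ is neither constant nor simple, then MC($F$) is TOWER-hard under both the classical and the behavioral semantics.*

*Proof.* Take a collision game from Proposition 3, with prefix $\wp$. A *secret* is a function from registers to bits. Apply Lemma 5 to the set of secrets together with one extra element $\bot$. Fix any tuple $y^0$, and put $v^\infty=v^{f(\bot,y^0)}$. The new prefix is

$$\exists u\,\exists u'\;\wp\;\forall s\,\exists s'\;\forall y_1\exists y'_1\cdots\forall y_r\exists y'_r .$$

Use one sufficiently large action set, and read each variable's actions through a fixed surjection. Actions of $s$ and $s'$ denote secrets.

Every variable other than $u,u'$ has its own agent, assigned to it in all goals. There are also agents $I_0,\dots,I_n$. Goal $j$ assigns $u'$ to $I_j$ and $u$ to the other $I$-agents. The states are a new initial state called the root, the states of the collision game, and a sink for each $v\in\{0,1\}^n$.

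*At the root,* suppose there is exactly one $j\geq1$ such that $I_j$ and $I_0$ act differently. Let $\mu=\mu_{f(s,y)}$, computed from the current actions. If $\mu(j)=\star$, enter the collision game. Otherwise go to the sink whose entries all equal $\mu(j)$. If there is no unique such $j$, go to a fixed sink $v$ with $F(v)=0$.

*Inside the collision game,* follow its transitions, with one exception. If the transition writes a bit that disagrees with the secret currently named by $s'$, the play *stops*: it moves to the sink $v^{f(s',y')}$, computed from the current actions.

The formula $\psi_j$ says that the play reaches one of the new sinks $v$ with $v_j=1$, or reaches none of them and $v^\infty_j=1$. This is a reachability or a safety objective.

If $u$ and $u'$ agree at the root, then $F$ evaluates to $0$. Otherwise all goals that enter the collision game follow the same play. The vector of truth values of the goals is then $\mu[v]$, where $v$ is the sink at which that play stops, or $v^\infty$ if it never stops.

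Suppose the collision game has a behavioral witness. Use it, let $u$ and $u'$ differ at the root, and let $s'$ and $y'_l$ always repeat the root actions of $s$ and $y_l$. This map is behavioral. Since a collision would occur, some write disagrees with $s$, so the play stops. We have $f(s',y')=f(s,y)$, so $F$ evaluates to $1$ by Lemma 4.

Suppose the collision game has no classical witness. We may assume that $u$ and $u'$ differ at the root. The universal player can play the quantifiers of $\wp$ so that the play of the collision game has no collision. He then chooses at the root a secret $s$ that agrees with all its writes.

Once the strategy $s'$ is chosen, the stopping point, if there is one, is determined, and the secret named there differs from $s$. He uses Lemma 5 to choose the actions $y_l$ at the root against the actions $y'_l$ at that point. If the play never stops, he uses Lemma 5 against $\bot$ and $y^0$. In both cases the mask and the vector have different indices, so $F$ evaluates to $0$. ∎

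**Remark.** Fixing both the number of goals and the number of agents bounds the number of relevant variables. If the number of conjuncts may grow, SL[CG] is TOWER-hard in both semantics with only four agents.

To see this, take a conjunction over agents $1,\dots,p$. Use as actions the words over $A$ of length at most $p$, and read the old variables through a surjection $d$ onto $A$. Append existential variables $t_{j,0},\dots,t_{j,p}$. Replace goal $j$ by $p$ goals, of which the $l$th assigns $(t_{j,p},t_{j,l-1},\beta_j(l),t_{j,l})$ to the four agents. On actions $(w,w',a,w'')$, the game makes the old move $w$ if $|w|=p$ and $w''=w'd(a)$. Otherwise it enters an error sink. Each new goal requires $\psi_j$ and no error. The $p$ goals all avoid the error exactly when the variables $t_{j,l}$ spell out the old move at every step of their common play. This can be done behaviorally, so truth is preserved in both semantics.

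## 4. The timeline semantics

We treat sentences $\varphi=\mathsf Q_1x_1\cdots\mathsf Q_kx_k.\,\xi$, where

$$\xi::=p\mid\neg\xi\mid\xi\wedge\xi\mid \mathbf X_\beta\,\xi\mid\xi\,\mathbf U_\beta\,\xi .$$

Under a valuation $\chi$, formulas are evaluated at histories. The operators $\mathbf X_\beta$ and $\mathbf U_\beta$ look along the continuation generated by $\chi$ and $\delta_\beta$. This is the nested-goal fragment SL[NG] of [MMPV14], with the assignment in force written on each temporal operator. It contains SL[BG].

The proof adapts the game proof of complementation for tree automata [GH82, MS95]. A refutation of a map is a tree. We show that a witness can be accompanied by a certificate against all refutations, and that this certificate can be checked along single plays.

### 4.1 Refuting a map

Let $N(q,a)=\{\delta_\beta(q,a):\beta\text{ occurs in }\xi\}$, which we may assume is nonempty. A *label* is a set of subformulas of $\xi$. A label $t$ *fits* a family of labels $(t_{q'})_{q'\in N(q,a)}$ at $(q,a)$ if:

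* membership in $t$ respects the propositions of $q$ and the Boolean connectives;
* $\mathbf X_\beta\gamma\in t$ iff $\gamma\in t_{\delta_\beta(q,a)}$;
* $\gamma\mathbf U_\beta\gamma'\in t$ iff either $\gamma'\in t$, or both $\gamma\in t$ and $\gamma\mathbf U_\beta\gamma'\in t_{\delta_\beta(q,a)}$.

A step from $q$ to $q'$, with actions $a$ and with label $t$ at $q$, *postpones* $\gamma\mathbf U_\beta\gamma'$ if this formula is in $t$, $\gamma'\notin t$, and $q'=\delta_\beta(q,a)$. An infinite sequence of steps is *fair* if no formula is postponed at all but finitely many steps.

For a valuation $\chi$, let $T_\chi$ be the tree of histories with root $q_0$ in which a history $\rho$ ending in $q$ has the children $\rho q'$, for $q'\in N(q,\chi(\rho))$.

**Lemma 7.** *Labelling each node of $T_\chi$ by the subformulas true there gives the unique labelling that fits at every node and is fair on every branch.*

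*Proof.* The true labelling has both properties. For uniqueness, use induction on subformulas. Only $\gamma\mathbf U_\beta\gamma'$ needs an argument. If it is true at a node, backward induction from the point where $\gamma'$ holds puts it in the label. If it is false but in the label, then it is postponed, and it is again false but in the label at the $\beta$-successor. Repeating this gives an unfair branch. ∎

Let $\theta$ be a timeline map. An *extended history* $h=q_0a_0q_1\cdots a_{m-1}q_m$ records the action tuples as well as the states. Together with the current universal actions $u$, it determines the full current tuple $\theta(h,u)\in A^k$.

Define a game $\mathcal R_\theta$ between Refuter and Pathfinder. Refuter first chooses a label not containing $\xi$, and play starts at $q_0$ with this label. At a position $(h,t)$, with $h$ ending in $q$:

1. Refuter chooses $u$, which determines $a=\theta(h,u)$. He also chooses a family $(t_{q'})$ that $t$ fits at $(q,a)$. He loses if he cannot.
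2. Pathfinder chooses $q'\in N(q,a)$. The next position is $(haq',t_{q'})$.

Refuter wins the fair infinite plays.

**Lemma 8.** *The map $\theta$ is a witness iff Refuter has no winning strategy in $\mathcal R_\theta$.*

*Proof.* If $\theta(w)$ falsifies $\xi$, Refuter wins by playing the actions of $w$ and the true labels.

Conversely, fix a winning strategy of Refuter. Pathfinder chooses only states, so each history is reached by at most one partial play of this strategy. Refuter's choices therefore define a valuation $w$ and a labelling on the reached histories. Extend $w$ arbitrarily. Since $\theta$ is a timeline map, $\theta(w)$ agrees with the tuples played, and the reached histories form $T_{\theta(w)}$. By Lemma 7 the labelling is the true one. So $\xi$ is false under $\theta(w)$. ∎

### 4.2 Proof of Theorem 2

A *cover* at $(q,a)$ is a family $(R_{q'})_{q'\in N(q,a)}$ of binary relations on labels with the following property: whenever $t$ fits $(t_{q'})$ at $(q,a)$, some $q'$ satisfies $(t,t_{q'})\in R_{q'}$.

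Define a perfect-information game $\mathcal H$ between Prover and Spoiler, starting at $q_0$. A round at state $q$ has three stages.

1. The entries of $a\in A^k$ are chosen in quantifier order, the existential ones by Prover and the universal ones by Spoiler.
2. Prover chooses a cover at $(q,a)$.
3. Spoiler chooses the next state $q'\in N(q,a)$, and with it the relation $R_{q'}$.

A *thread* of a play is a sequence of labels $t_0t_1\cdots$ such that $\xi\notin t_0$ and each $(t_m,t_{m+1})$ lies in the relation selected in round $m$. Prover wins if no thread is fair.

**Lemma 9.** *There is a timeline witness iff Prover wins $\mathcal H$.*

*Proof.* Let $\theta$ be a witness. Pathfinder's objective in $\mathcal R_\theta$ is a finite disjunction of co-Büchi conditions, and hence a Rabin condition. By Lemma 8 and (S2), he has a positional winning strategy.

Prover chooses her actions according to $\theta$. After an extended history $h$ and actions $a$, she considers every $t$ and every family that $t$ fits at the current state under $a$. If Pathfinder's strategy answers this move from $(h,t)$ with $q'$, she puts $(t,t_{q'})$ into $R_{q'}$. This defines a cover. Because Pathfinder's strategy is positional, every thread comes from a play of $\mathcal R_\theta$ consistent with it. So no thread is fair.

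Conversely, fix a winning strategy of Prover. Given $w$, define $\chi$ on $T_\chi$ by simulating $\mathcal H$ along each history, with Spoiler playing the actions of $w$ and the states of that history. Outside $T_\chi$, give the existential variables a fixed action.

Membership of $\rho$ in $T_\chi$, and the simulated play up to $\rho$, depend only on $w$ at strict prefixes of $\rho$. Within a round the quantifier order is respected. So this defines a timeline map.

Suppose $\chi$ falsifies $\xi$, and take the true labelling of $T_\chi$. At each node, the cover provides a child whose label is related to the node's label. Following these children gives a play that is consistent with Prover's strategy and has a fair thread. This is a contradiction. ∎

A Büchi automaton with $2^{O(|\varphi|)}$ states recognizes the plays that have a fair thread. In each round it reads the selected relation and the set of $\beta$ with $q'=\delta_\beta(q,a)$. It guesses the thread and checks fairness with a counter. This automaton does not depend on the game.

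There are $2^{2^{O(|\varphi|)}}$ covers at each $(q,a)$, because $|N(q,a)|\le|\varphi|$. By (S1), $\mathcal H$ reduces to a parity game with

$$|S|\cdot|A|^k\cdot2^{2^{O(|\varphi|)}}\text{ vertices}\quad\text{and}\quad2^{O(|\varphi|)}\text{ priorities}.$$

By (S2), it can be solved in doubly exponential time, and in polynomial time for fixed $\varphi$. A positional winning strategy gives a finite transducer that computes a witness. This proves Theorem 2. ∎

### 4.3 The behavioral semantics is decidable

**Proposition 10.** *Under the behavioral semantics, model checking SL[NG] is in TOWER.*

*Proof.* We use the pipeline technique of [KV01]. Let $V_l$ be the set of universal variables among $x_1,\dots,x_l$, and let $T_l=(S\times A^{V_l})^*$. A behavioral map $\theta$ is given by one labelling $\lambda_l:T_l\to A$ for each existential $x_l$. The label of $(q_0,u_0)\cdots(q_m,u_m)$ is the action of $x_l$ at $q_0\cdots q_m$.

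Pull all these labellings back to $T_k$. Then $\mathcal R_\theta$ is the acceptance game of an alternating Büchi automaton on the resulting tree. Its states hold the current game state, the universal actions, a set of subformulas and a fairness counter. It reads the existential actions from the tree. By Lemma 8, its complement accepts the tree exactly when $\theta$ is a witness.

Process $l=k,\dots,1$ using (S3). If $x_l$ is existential, project away $\lambda_l$. If it is universal, narrow from $T_l$ to $T_{l-1}$. By induction, after step $l$ the automaton accepts the pullback of $(\lambda_i)_{i<l}$ to $T_{l-1}$ exactly when these labellings extend to a witness.

At the end, test whether the unlabelled tree $T_0$ is accepted. There are $k$ steps of elementary cost, so the algorithm is in TOWER. ∎

## 5. Two goals under the classical semantics

Negations can be absorbed into goals, and a goal can be repeated. So for simple $F$ it suffices to treat $\beta_1\psi_1\wedge\beta_2\psi_2$ and $\beta_1\psi_1\vee\beta_2\psi_2$.

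In this section and the next, the *configuration* of a history consists of its last state and the states reached on it by deterministic parity automata for $\psi_1$, $\psi_2$, $\psi_1\wedge\psi_2$ and $\psi_1\vee\psi_2$. There are doubly exponentially many configurations. We write $c\cdot q'$ for the successor of $c$ on the state $q'$.

**Proposition 11.** *For simple $F$, classical MC($F$) is in 2EXPTIME.*

By negation, it suffices to treat the conjunction. We show that every subtree of the game behaves like one of only $k+4$ small objects, and then we compute which one.

### 5.1 Tables and normal forms

An *$i$-table* is a function $g:X_1\times\dots\times X_i\to\{0,1\}^2$, where the sets $X_l$ are nonempty. Its $l$th argument is chosen by the owner of $\mathsf Q_l$. The table is *full* if $\mathsf Q_1x_1\cdots\mathsf Q_ix_i.\;g(x)=11$.

Define a preorder $g\preceq g'$ by recursion on the first remaining argument.

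* With no arguments left, use the coordinatewise order.
* For an existential argument, require $\forall x\,\exists x'.\;g(x,\cdot)\preceq g'(x',\cdot)$.
* For a universal argument, require $\forall x'\,\exists x.\;g(x,\cdot)\preceq g'(x',\cdot)$.

The following properties are immediate by induction.

1. If $g\preceq g'$ and $g$ is full, then $g'$ is full.
2. Let $\partial g$ be the $(i-1)$-table obtained by applying $\mathsf Q_i$ to each coordinate separately. Then $\partial$ preserves $\preceq$.
3. Let $H:A^i\times(\{0,1\}^2)^S\to\{0,1\}^2$ be monotone in its second argument. Given tables $(g_q)_{q\in S}$, form the table $H[(g_q)]$ whose $l$th argument consists of an action and an $l$th argument for every $g_q$. This operation preserves $\preceq$, since responses can be chosen componentwise.

The *switch* $\mathrm{sw}_l$ is the table in which the $l$th argument chooses between the values $10$ and $01$, and all other arguments are trivial. The *normal forms* are the four constants and $\mathrm{sw}_1,\dots,\mathrm{sw}_i$.

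The operation $\partial$ sends $\mathrm{sw}_i$ to $11$ if $\mathsf Q_i=\exists$, and to $00$ if $\mathsf Q_i=\forall$. It leaves the other normal forms unchanged.

**Lemma 12.** *Every $i$-table is equivalent to exactly one normal form.*

*Proof.* Universal switches lie below both $10$ and $01$, and existential switches lie above both. Of two existential switches, the later one is greater. Of two universal switches, the later one is smaller. The constants $00$ and $11$ are least and greatest. So $10$ and $01$ are the only incomparable pair.

For existence, work from the last argument to the first. Suppose that argument $l$ is existential and that each $g(x,\cdot)$ has a normal form. If these forms have a greatest element, then $g$ is equivalent to it. Otherwise their maximal elements are exactly $10$ and $01$, and $g$ is equivalent to $\mathrm{sw}_l$. The universal case is dual.

For uniqueness, apply $\partial$ and use induction on $i$. It remains to distinguish $\mathrm{sw}_i$ from $11$ and $00$, which is possible because it never takes those values. ∎

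### 5.2 The tables of a game

For a history $\rho$ and $0\le i\le k$, define an $i$-table $G^i_\rho$. Its arguments are strategies $x_1,\dots,x_i$, restricted to $\rho$ and its extensions. Its $j$th coordinate is the truth value of

$$\mathsf Q_{i+1}x_{i+1}\cdots\mathsf Q_kx_k.\;\text{“the play that extends $\rho$ according to $\beta_j$ satisfies $\psi_j$”}.$$

Up to renaming, $G^i_\rho$ depends only on the configuration $c$ of $\rho$. Let $\nu_i(c)$ be its normal form. The sentence is true iff $\nu_k(c_0)=11$, where $c_0$ is the initial configuration.

Fix $x_1,\dots,x_i$. Let $\Gamma_j$ be the turn-based game on histories in which the remaining actions are chosen in quantifier order at each step. The play moves by $\delta_{\beta_j}$, and the objective is $\psi_j$.

*The $j$th coordinate of $G^i_\rho(x_1,\dots,x_i)$ is $1$ iff the existential player wins $\Gamma_j$ from $\rho$.* Indeed, $\Gamma_j$ is a parity game. The winner's positional strategy can be applied at all histories at once, and it then wins the game on the remaining strategy quantifiers. This is the one-goal argument of [MMPV14].

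In particular, $\nu_0$ can be computed by solving parity games on configurations. Also, if $\rho$ ends in $q$, then

$$G^i_\rho=H_q[(G^i_{\rho q'})_{q'\in S}],$$

where the $j$th coordinate of $H_q(a_1,\dots,a_i,(v_{q'}))$ is

$$\mathsf Q_{i+1}a_{i+1}\cdots\mathsf Q_ka_k.\;\;v_{\delta_{\beta_j}(q,a)}(j).$$

### 5.3 Computing $\nu_i$ from $\nu_{i-1}$

Assume $\mathsf Q_i=\exists$. The other case follows by dualizing the quantifiers and negating both goals.

Let $U=\{c:\nu_{i-1}(c)=11\}$. Since $\partial G^i_\rho=G^{i-1}_\rho$, we have $\nu_i=\nu_{i-1}$ outside $U$, and $\nu_i(c)\in\{11,\mathrm{sw}_i\}$ on $U$.

For $c\in U$ with game state $q$, let $U_c=\{q':c\cdot q'\in U\}$. Call $Z\subseteq U_c$ *sufficient* if $H_q[(g_{q'})]$ is full, where

$$g_{q'}=\begin{cases}11&q'\in Z,\\ \mathrm{sw}_i&q'\in U_c\setminus Z,\\ \nu_i(c\cdot q')&q'\notin U_c.\end{cases}$$

Consider the following parity game on $U$. At $c$, Prover chooses a sufficient $Z$, Spoiler chooses $q'\in Z$, and play continues at $c\cdot q'$. A player who cannot move loses. Prover wins an infinite play if it is accepting for $\psi_1\wedge\psi_2$.

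**Lemma 13.** *For $c\in U$, Prover wins from $c$ iff $\nu_i(c)=11$.*

*Proof.* Let $\rho_0$ have configuration $c$. Given a tree $T$ of histories rooted at $\rho_0$, the *region* of $\rho\in T$ consists of $\rho$ and the complete subtrees rooted at its children outside $T$. The regions partition the histories extending $\rho_0$. Choosing a strategy therefore amounts to choosing its restrictions to the regions independently.

*Suppose Prover wins.* Her positional strategy generates a tree $T$ in which the children of each node form a sufficient set, and every infinite branch satisfies $\psi_1\wedge\psi_2$.

For $\rho\in T$ ending in $q$, let $K_\rho$ be $H_q$ applied to the constant $11$ at the children in $T$, and to the actual tables $G^i_{\rho q'}$ at the other children. By sufficiency and monotonicity, $K_\rho$ is full. Its arguments are strategies on the region of $\rho$.

The existential player can thus play the first $i$ quantifiers so that all the $K_\rho$ take the value $11$ simultaneously. Then, in $\Gamma_j$, she can force the play from any node of $T$ to a child that is either in $T$ or already winning. Hence she wins both $\Gamma_1$ and $\Gamma_2$ from $\rho_0$, and $G^i_{\rho_0}$ is full.

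*Suppose Spoiler wins,* with a positional strategy. At each configuration $c'$ in his winning region, let $Y_{c'}$ be the set of his answers to sufficient sets. The set $U_{c'}\setminus Y_{c'}$ is not sufficient, since otherwise it would contain one of his answers. Let $T$ be the tree whose children are given by the sets $Y_{c'}$. Every infinite branch of $T$ violates $\psi_1\wedge\psi_2$.

Now let $K_\rho$ use $\mathrm{sw}_i$ at the children in $T$, and the actual tables elsewhere. By monotonicity, $K_\rho$ is not full. The first $i-1$ arguments of $\mathrm{sw}_i$ are trivial. So the universal player can play the first $i-1$ quantifiers on all regions at once and ensure the following:

> (∗) For every $x_i$, every $\rho\in T$, and every choice of values in $\{10,01\}$ for the children of $\rho$ in $T$, the value of $K_\rho$ is not $11$.

Suppose that some $x_i$ nevertheless gives $G^i_{\rho_0}$ the value $11$. Take positional winning strategies of the existential player in $\Gamma_1$ and $\Gamma_2$. Let $W_j$ be the set of histories reachable from $\rho_0$ under the $j$th strategy.

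We claim that every $\rho\in T\cap W_1\cap W_2$ has a child in this set. If not, give the value $10$ to its children in $T\cap W_1$, and $01$ to its other children in $T$. Then every child in $W_j$ has $j$th coordinate $1$. The existential player can force a child in $W_j$ in $\Gamma_j$, so $K_\rho$ has the value $11$. This contradicts (∗).

Hence $T\cap W_1\cap W_2$ contains an infinite branch. This branch satisfies both $\psi_1$ and $\psi_2$, which contradicts the choice of $T$. So $G^i_{\rho_0}$ is not full. ∎

Sufficiency is decided by evaluating a table with at most $|A|^k2^{|S|}$ entries. Each of the $k$ parity games has doubly exponentially many vertices and exponentially many priorities. So $\nu_k$ can be computed in doubly exponential time. This proves Proposition 11. ∎

## 6. Two goals under the behavioral semantics

**Proposition 14.** *For simple $F$, behavioral MC($F$) is in 2EXPTIME.*

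This semantics is not closed under syntactic negation, so we treat both connectives. We track information up to homomorphism, in the manner of Berwanger, Kaiser and Puchala [BKP11]. With two goals, two points suffice to represent it.

**A team game.** A *mode* is a nonempty subset of $\{1,2\}$. For a disjunction, the initial mode is $\{1,2\}$. For a conjunction, the adversary secretly chooses $\{1\}$ or $\{2\}$.

At each step, the adversary chooses the universal actions, and a behavioral map completes them to a tuple $a$. A fully informed *selector* then picks $j$ in the current mode $M$. The next state is $q'=\delta_{\beta_j}(q,a)$, and the next mode is $\{j'\in M:\delta_{\beta_{j'}}(q,a)=q'\}$.

The *team* consists of the map and the selector. It wins a play if $\psi_j$ holds for some $j$ in the limit mode.

*The team has a winning strategy iff there is a behavioral witness.* This is immediate for a conjunction. For a disjunction, the map of a winning team is clearly a witness. Conversely, take a witness and consider a step at which the two goals separate. For at least one goal, every continuation by the adversary satisfies its objective. Otherwise two bad continuations, which lie in disjoint subtrees, combine into one valuation $w$ that falsifies both goals. The selector picks such a goal. If the goals never separate, their common play satisfies $\psi_1\vee\psi_2$.

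**Situations.** A *situation* is a finite set of points, each with a mode, together with equivalence relations

$${\sim_0}\supseteq{\sim_1}\supseteq\dots\supseteq{\sim_{k+1}},$$

where $\sim_0$ is total and $\sim_{k+1}$ is equality.

Given a team strategy, the partial plays over a fixed history form a situation. For $1\le l\le k$, two of them are $\sim_l$-related if the universal variables before $x_l$ have acted identically in both. The initial situation is either one point with mode $\{1,2\}$, or two $\sim_k$-related points with modes $\{1\}$ and $\{2\}$.

A *rule* gives, for each point $p$ and each tuple $u$ of universal actions, the existential actions and an element of the mode of $p$. The action of $x_l$ may depend only on the $\sim_l$-class of $p$ and on the entries of $u$ before $x_l$.

The *$q'$-update* under a rule consists of the pairs $(p,u)$ that lead to $q'$, with their new modes. We put $(p,u)\sim_l(p',u')$ if $p\sim_lp'$ and $u,u'$ agree on the variables of index less than $l$.

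A *homomorphism* between situations preserves each $\sim_l$ and sends each point to a point with the same or a smaller mode.

**Lemma 15.** *Every nonempty situation has a homomorphism to a subsituation that is either a single point or a pair with modes $\{1\}$ and $\{2\}$.*

*Proof.* If the two singleton modes do not both occur, send everything to a point with least mode.

Otherwise, choose points $p_1,p_2$ with modes $\{1\},\{2\}$ and with $p_1\sim_mp_2$, for $m$ as large as possible. No $\sim_{m+1}$-class contains both singleton modes. Send such a class to $p_2$ if it contains the mode $\{2\}$, and to $p_1$ otherwise. The relations $\sim_l$ with $l\le m$ are preserved because $p_1\sim_mp_2$. The others are preserved because the map is constant on $\sim_{m+1}$-classes. ∎

Fix one such subsituation for each situation, and call it the *core*. There are $O(k)$ cores up to isomorphism.

**A finite game.** Positions are pairs consisting of a configuration and a core. Prover chooses a rule. Spoiler chooses a state $q'$ whose update is nonempty. The game continues with the next configuration and the core of that update.

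Along a play, the set of modes in the core eventually stabilizes. Either it always consists of $\{1,2\}$ alone, or from some point on it consists of singletons and can only shrink. Prover wins if $\bigvee_{j\in M}\psi_j$ holds for each mode $M$ in the stable set.

The objective is thus one of $\psi_1\vee\psi_2$, $\psi_1$, $\psi_2$ and $\psi_1\wedge\psi_2$. We obtain a parity game by using, at each position, the priority of the corresponding automaton. Each position has at most $(2|A|^k)^{2|A|^k}$ rules, so this game can be solved in doubly exponential time. It remains to show that Prover wins it iff the team wins.

*Suppose the team wins.* Prover identifies the points of the current core with partial plays of the team's strategy, and uses that strategy as her rule. She can keep doing so because each core is a subsituation of the update.

Once the set of modes has stabilized, each point has a parent with the same mode. By König's lemma, each stable mode $M$ is the limit mode of a play of the team's strategy along the same sequence of states. So $\bigvee_{j\in M}\psi_j$ holds, and Prover wins.

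*Suppose Prover wins.* We build a team strategy by induction on histories. We maintain a homomorphism $\eta$ from the situation of all partial plays over the current history to Prover's current core.

At a partial play $p$, the team applies Prover's rule at $\eta(p)$. This is behavioral because $\eta$ preserves the relations $\sim_l$. The selection is legal because the mode of $\eta(p)$ is contained in that of $p$. Actions left undefined are set to a fixed value. The map $(p,u)\mapsto(\eta(p),u)$ is a homomorphism between the updates, and we compose it with the homomorphism to the next core.

Consider an infinite play with limit mode $M$. At all sufficiently late times, the core contains a mode $M'\subseteq M$. Since Prover wins, $\psi_j$ holds for some $j\in M'$. So the team wins.

This proves Proposition 14 and completes the proof of Theorem 1. ∎
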